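\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ppf}{\mathsf{Pl{.}pf}}
\newcommand{\et}{\mathsf{Et{.}sep}}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{para}[lemma]{}

\title{An adjoint, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a scheme with finitely many irreducible components. By a theorem of
{\sc Ferrand}, a flat $S$-scheme $T$ of finite presentation has a universal
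morphism $T\to\pi^s(T/S)$ to a separated étale $S$-scheme. We give a short
proof: among the surjections of $T$ onto separated étale $S$-schemes, any one of
maximal generic degree is universal. The argument uses neither equivalence
relations nor descent along $T\to\pi^s(T/S)$, and it allows flatness to be
weakened to universal openness. For $T$ smooth over a normal base, it identifies
$\pi^s(T/S)$ with an open subset of a normalisation of $S$.
\begin{center}{\bf Résumé}\end{center}
Nous redémontrons brièvement un théorème de {\sc Ferrand}, l'existence de
l'enveloppe étale séparée $\pi^s(T/S)$: parmi les surjections de $T$ sur un
$S$-schéma étale séparé, celles de degré générique maximal sont universelles. Il
en résulte une description explicite de cette enveloppe pour un schéma lisse sur
une base normale.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $S$ be a scheme with finitely many irreducible components. Write $\ppf_S$
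for the category of flat $S$-schemes of finite presentation, and $\et_S$ for the
full subcategory of those which are étale, separated and quasi-compact over $S$.
The main theorem of {\sc Ferrand}'s paper \cite[3.2.1]{Fe} says that the
inclusion $\et_S\to\ppf_S$ has a left adjoint $\pi^s$, and that
$T\to\pi^s(T/S)$ is faithfully flat of finite presentation. We prove it here by
maximising an integer.\\

Call \emph{factorisation} of $T\to S$ a surjective $S$-morphism $T\to E$ with
$E$ separated and étale over $S$. Let $c(X)$ be the total number of connected
components of the geometric generic fibres of an $S$-scheme $X$. Every
factorisation has $c(E)\le c(T)$, so we may choose one with $c(E)$ maximal.
Given a morphism from $T$ to another separated étale scheme $F$, the image of
$T$ in $E\times_SF$ is again a factorisation. By maximality it projects
isomorphically onto $E$. It is therefore the graph of the required morphism
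$E\to F$.\\

The proof in \cite{Fe} shows instead that the set of all factorisations is finite
up to isomorphism. This takes three steps. The morphism $T\to E$ is faithfully
flat and quasi-compact, so fpqc descent recovers $E$ from the open and closed
relation $T\times_ET\subset T\times_ST$. An open and closed subscheme is
determined by its maximal points. Finally, $T\times_ST$ has finitely many
maximal points. These steps disappear here, together with the scheme
$T\times_ST$ and the ordered set of factorisations. Their place is taken by one
elementary lemma on étale schemes (\ref{iso}), in which $T$ does not occur.

As a result, we need only know that $T\to S$ is universally open and that $c(T)$
is finite. In that generality $T\to\pi^s(T/S)$ need not be an epimorphism of
schemes, as $S_{\rm red}\to S$ shows.\\

The proof also gives a test: a factorisation with $c(E)=c(T)$ is the universal
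one. In \S\ref{normal}, which is not needed for the existence theorem, we apply
this test to a smooth scheme over a normal base. We recover the compatibility of
$\pi^s$ with restriction to open subsets of $S$ and with products, as well as its
comparison with the algebraic space $\pi_0$. In \cite{Fe} these results rest on
a representability theorem for quotients \cite[4.1.1]{Fe}, which we neither use
nor reprove.\\

Several of the ideas are borrowed. Bounding a degree by a number of geometric
components is the classical way to obtain the largest étale subalgebra of an
algebra over a field \cite[6.5]{Wa}. For integral $S$ the existence of the
adjoint goes back to {\sc Ferrand} and {\sc Kahn} \cite[\S9]{FK}, and no
priority over them is claimed for arguing on the generic fibre. The passage to
the image in $E\times_SF$ is found there and in \cite[1.3.4]{Fe}. Lemmas
\ref{open} and \ref{iso}, proved in full below, are variants of
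\cite[3.1.2\,(i) and 1.3.2]{Fe}. A lemma of the second kind is also used by
{\sc Huang}, {\sc Orecchia} and {\sc Romagny} for their étale affine hull
\cite[\S3.1]{HOR}, in combination with {\sc Ferrand}'s finiteness result. The
point of this note is that the two lemmas and the degree bound suffice by
themselves. Lastly, the construction of \S\ref{normal} is the one {\sc Kahn}
gave over a Dedekind base \cite[2.2.1]{Fe}. We add an argument that makes it
work in every dimension.

\section{Preliminaries}

Throughout, $S$ is a scheme with finitely many irreducible components, and
$\xi_1,\dots,\xi_r$ are their generic points. Every non-empty open subset of $S$
contains one of the $\xi_i$.

\subsection{Definitions}

\begin{para}\label{std}
A morphism is \emph{étale} if it is flat, locally of finite presentation, and
has an open immersion as diagonal. Besides the usual stability under composition
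and base change, we use three textbook facts.
\begin{itemize}
\item Flat morphisms locally of finite presentation, in particular étale ones,
are universally open \cite[2.4.6]{EGA}.
\item An $S$-morphism between separated étale $S$-schemes is separated and
étale.
\item An étale scheme over an algebraically closed field $\Omega$ is a sum of
copies of $\Spec\Omega$.
\end{itemize}
\end{para}

\begin{para}\label{count}
Choose an algebraic closure $\Omega_i$ of each $\kappa(\xi_i)$, and put
$Z=\bigsqcup_i\Spec\Omega_i$. For an $S$-scheme $X$, put $X_Z=X\times_SZ$ and
$$
c(X)=\text{the number of connected components of }X_Z
\;\in\mathbf N\cup\{\infty\}.
$$
If $X$ is of finite type over $S$, then $X_Z$ is noetherian and $c(X)$ is finite.
If $X$ is étale over $S$, then $c(X)$ is the number of points of $X_Z$.
Surjectivity is preserved by base change, and continuous images of connected
sets are connected. Hence
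\begin{equation}\label{mono}
c(Y)\le c(X)\qquad\text{for every surjective $S$-morphism }X\to Y .
\end{equation}
\end{para}

\subsection{Two lemmas}

\begin{lemma}\label{open}
Let $h:T\to E$ be an $S$-morphism, with $E$ separated and étale over $S$. If
$T\to S$ is universally open (resp.\ flat of finite presentation), then so is
$h$.
\end{lemma}

\begin{proof}
Write $h$ as its graph $T\to T\times_SE$ followed by the projection to $E$. The
graph is a base change of the diagonal of $E/S$, hence an open and closed
immersion. The projection is a base change of $T\to S$.
\end{proof}

\begin{lemma}\label{iso}
Let $p:G\to E$ be a surjective morphism of separated étale $S$-schemes. If
$c(G)\le c(E)<\infty$, then $p$ is an isomorphism.
\end{lemma}

\begin{proof}
By counting, the surjection $G_Z\to E_Z$ is bijective. Both schemes are sums of
copies of the $\Spec\Omega_i$, so it is an isomorphism.

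The diagonal $G\to G\times_EG$ is an open and closed immersion. Its complement
$W$ is therefore étale over $S$, and we have just seen that $W_Z=\emptyset$. The
image of $W$ in $S$ is thus an open set containing no $\xi_i$. Hence
$W=\emptyset$, and $p$ is a monomorphism.

A surjective étale monomorphism is an isomorphism \cite[17.9.1]{EGA}; we recall
why. Being open and bijective, $p$ is a homeomorphism. Each map $A\to B$ that it
induces on local rings is faithfully flat, and $B\to B\otimes_AB$ is bijective
because $p$ is a monomorphism. So $(B/A)\otimes_AB=0$, whence $A=B$.
\end{proof}

\section{Known cases}

The two cases recalled here serve only in \S\ref{normal}.

\subsection{Over a field}\label{field}

Let $X$ be of finite type over a field $k$. There is a surjective $k$-morphism
$X\to\pi_0(X/k)$ onto a finite étale $k$-scheme, universal for morphisms to
étale $k$-schemes. The degree of $\pi_0(X/k)$ is the number of connected
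components of $X_\Omega$, for any algebraically closed extension $\Omega$ of
$k$. This number is multiplicative in products. See
\cite[I, \S4, no.~6]{DG}.

\subsection{Over a Dedekind base}

For $T$ smooth of finite presentation over a Dedekind scheme $S$ with generic
point $\xi$, {\sc Kahn} obtains the adjoint as the image of $T$ in the
normalisation $N$ of $S$ in $\pi_0(T_\xi/\xi)$ \cite[2.2.1]{Fe}. That $N$ has
dimension~$1$ is what ensures there the flatness of $T\to N$.

\section{Existence of the adjoint}

\subsection{Factorisations}

\begin{defn}
A \emph{factorisation} of $f:T\to S$ is a surjective $S$-morphism $h:T\to E$,
where $E$ is separated and étale over $S$. It is \emph{universal} if every
$S$-morphism $v:T\to F$, with $F$ separated and étale over $S$, is equal to $uh$
for exactly one $S$-morphism $u:E\to F$.
\end{defn}

No quasi-compactness is imposed on $E$ or $F$. A universal factorisation is
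unique up to a unique isomorphism, and its target is denoted by $\pi^s(T/S)$.

\subsection{Statement and proof}

\begin{thm}\label{main}
Let $S$ be a scheme with finitely many irreducible components. Let $f:T\to S$ be
a universally open morphism with $c(T)<\infty$, for example a flat morphism of
finite presentation.
\begin{enumerate}
\item[\rm(i)] There is a factorisation $h:T\to E$ with $c(E)$ maximal, and any
such factorisation is universal.
\item[\rm(ii)] If $f$ is flat of finite presentation, then $E$ is quasi-compact
over $S$ and $h$ is faithfully flat of finite presentation.
\end{enumerate}
In particular, $T\mapsto\pi^s(T/S)$ is left adjoint to the inclusion
$\et_S\to\ppf_S$.
\end{thm}

\begin{proof}
(i) The morphism from $T$ onto the open subscheme $f(T)$ of $S$ is a
factorisation. Every factorisation satisfies $c(E)\le c(T)<\infty$ by
\eqref{mono}. So there is one, $h:T\to E$, with $c(E)$ maximal.

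Let $v:T\to F$ be an $S$-morphism, with $F$ separated and étale. By \ref{open},
the image $G$ of $(h,v):T\to E\times_SF$ is open, so that $T\to G$ is a
factorisation. Let $p$ and $q$ be the two projections.
$$
\xymatrix{&T\ar[dl]_h\ar@{->>}[d]\ar[dr]^v&\\
E&G\ar[l]^p\ar[r]_q&F}
$$
The morphism $p$ is surjective because $h$ is, and $c(G)\le c(E)$ by maximality.
By \ref{iso}, $p$ is an isomorphism. Then $u=qp^{-1}$ satisfies $uh=v$.

Suppose that also $u'h=v$. The equaliser of $u$ and $u'$ is an inverse image of
the diagonal of $F/S$, hence an open subscheme of $E$. It contains $h(T)=E$, so
$u=u'$.

(ii) The inverse image in $E$ of an affine open subset $U$ of $S$ is
$h(f^{-1}(U))$, which is quasi-compact. The morphism $h$ is surjective, and it
is flat of finite presentation by \ref{open}.
\end{proof}

\begin{cor}\label{test}
Under the same hypotheses, a factorisation $T\to E$ with $c(E)=c(T)$ is
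universal.
\end{cor}

\begin{proof}
By \eqref{mono}, $c(E)$ is maximal.
\end{proof}

\section{The case of a normal base}\label{normal}

In this section $S$ is normal and integral, with generic point $\xi=\Spec K$,
and $T\to S$ is smooth of finite presentation.

\subsection{The adjoint as an open subset of a normalisation}

We need two more standard results.
\begin{itemize}
\item[(a)] A scheme smooth over a normal scheme is normal \cite[17.5.7]{EGA}.
\item[(b)] If $X\to Y$ is a smooth surjective $S$-morphism and $X$ is smooth
over $S$, then $Y$ is smooth over $S$ \cite[Tag 05B5]{SP}.
\end{itemize}
By (a), a scheme which is smooth of finite presentation over a normal integral
scheme is a finite sum of normal integral schemes. Indeed, by flatness its
maximal points lie in the generic fibre, which is noetherian, and its irreducible
components are disjoint because its local rings are domains.

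\begin{prop}\label{expl}
We have $c(\pi^s(T/S))=c(T)$. If $T$ is integral, then $\pi^s(T/S)$ is the image
of $T$ in the normalisation of $S$ in $\pi_0(T_\xi/K)$, and this image is open.
\end{prop}

\begin{proof}
By \ref{test} it is enough to construct a factorisation with $c(E)=c(T)$. Since
$c$ is additive in sums, we may assume $T$ integral. Then, by \ref{field},
$\pi_0(T_\xi/K)=\Spec L$ for a separable field extension $L/K$ of degree $c(T)$,
contained in the function field of $T$.

Let $N$ be the normalisation of $S$ in $L$. It is a normal integral scheme, the
morphism $N\to S$ is integral, and $N_\xi=\Spec L$. As $T$ is normal,
$T_\xi\to\Spec L$ extends to an $S$-morphism $j:T\to N$.

We claim that $j$ is smooth. Its graph $\gamma:T\to T\times_SN$ is a closed
immersion, because $N$ is separated over $S$. Over $\xi$ it is an open immersion,
because $L/K$ is étale. Thus $\gamma$ sends the generic point of $T$ to a maximal
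point of $T\times_SN$, and $\gamma(T)$ is an irreducible component. But
$T\times_SN$ is smooth of finite presentation over $N$, so it is a finite sum of
integral schemes. Hence $\gamma$ is an isomorphism onto one of the summands.
Composing with the smooth projection $T\times_SN\to N$ proves the claim.

It follows that $E=j(T)$ is open in $N$, and smooth over $S$ by (b). Since
$N\to S$ is integral, $E\to S$ is separated with fibres of dimension at most
$0$, and is therefore étale. Finally $E_\xi=\Spec L$, so $c(E)=[L:K]=c(T)$.
\end{proof}

\subsection{Base change and products}

\begin{cor}\label{bc}
{\rm(i)} Let $S'$ be an $S$-scheme with finitely many irreducible components,
each dominating $S$. Then the canonical morphism
$$
\pi^s(S'\times_ST/S')\to S'\times_S\pi^s(T/S)
$$
is an isomorphism. This applies to open subsets of $S$ and to $S'=\xi$.

{\rm(ii)} If $T'\to S$ is also smooth of finite presentation, then the canonical
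morphism
$$
\pi^s(T\times_ST'/S)\to\pi^s(T/S)\times_S\pi^s(T'/S)
$$
is an isomorphism.
\end{cor}

These are the isomorphisms of \cite[6.1.3, 6.1.4 and 7.3.1]{Fe}, with no
normality required of $S'$.

\begin{proof}
The right-hand sides are factorisations of $S'\times_ST\to S'$ and of
$T\times_ST'\to S$ respectively. By \ref{field}, base change to $S'$ multiplies
$c$ by the number of irreducible components of $S'$, and $c$ is multiplicative in
products over $S$. So the equality of \ref{expl} passes to both factorisations,
and \ref{test} applies.
\end{proof}

\subsection{Comparison with the space of connected components}

By \cite[6.8]{LMB} (see also \cite{Ro}), there is an algebraic space
$\pi_0(T/S)$, étale over $S$, with a morphism $T\to\pi_0(T/S)$ through which
every $S$-morphism from $T$ to an étale $S$-scheme factors. Its formation
commutes with base change, and over a field it is the scheme of \ref{field}. We
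thus have a morphism $\theta:\pi_0(T/S)\to\pi^s(T/S)$.

\begin{cor}[{\cite[8.3.1]{Fe}}]
Every $S$-morphism $v$ from $\pi_0(T/S)$ to an algebraic space $F$ separated over
$S$ factors uniquely through $\theta$.
\end{cor}

\begin{proof}
Put $P=\pi_0(T/S)$ and $E=\pi^s(T/S)$. The morphism $\theta$ is étale and
surjective, and $\theta_\xi$ is an isomorphism by \ref{bc}\,(i). The equaliser of
the two morphisms $P\times_EP\rightrightarrows F$ induced by $v$ is therefore a
closed subspace containing the generic fibre. Being étale over $S$, the space
$P\times_EP$ is reduced and its generic fibre is dense. So the two morphisms are
equal. We conclude because $F$ is a sheaf for the étale topology.
\end{proof}

\end{document}
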